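# Direct scattering transform for rogue waves and general breathers from a finite window

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the direct scattering transform (DST) for the focusing nonlinear Schrödinger equation on a constant background. Existing algorithms replace the field by the background outside the computational window. They do not identify the Peregrine breather or its higher-order analogs, and their truncation error for such fields can be inversely proportional to the window length. We instead compute the boundary conditions from the data, by solving one small linear system for which only a few transfer matrices are needed. For an arbitrary $N$-breather field, including Akhmediev breathers, multiple eigenvalues and rogue waves of any order, this gives the complete scattering data exactly from any interval. For rogue waves accompanied by exponentially localized breathers and radiation, we prove exponential convergence in the window length, up to and including the branch point. Data with $L^1$ error $\delta$ yield the $j$th rogue wave parameter with error $O(\delta\log^{2j+2}(1/\delta))$, and we show that no method has a better rate.

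## I. Introduction

Breathers are coherent structures on a modulationally unstable wave train, and they serve as standard models of extreme waves in optics and hydrodynamics. They solve the focusing nonlinear Schrödinger equation

$$
i\psi_t+\tfrac12\psi_{xx}+|\psi|^2\psi=0 \tag{1}
$$

on the background $Ae^{i\Theta+iA^2t}$. The inverse scattering transform (IST) [2,3] associates each breather with a spectral point $\lambda$ of the Zakharov–Shabat (ZS) system. This point lies off the cut $[-iA,iA]$ for the Kuznetsov–Ma (KM) and Tajiri–Watanabe (TW) breathers, and on the cut for the Akhmediev breather. The Peregrine breather and the higher-order rogue waves [4–6] belong to the branch point $iA$. Their conventional scattering data are those of the bare background. Bilman and Miller [7] brought them into the IST by a transform that encloses the branch points in a circular contour.

Numerical DST algorithms go back to Boffetta and Osborne [8]. Mullyadzhanov, Gudko, Mullyadzhanov and Gelash [1] extended this approach to KM and TW breathers. They used high-precision arithmetic against anomalous errors [9], and they left the Peregrine breather and its higher-order analogs open. Dark solitons were treated in [10]. Liu and Wang [11] recently covered step-like backgrounds, continuous spectra and spectral singularities, using two-sided propagation as in [12]. These methods set the field equal to its limits outside the window, and their formulas are singular at the branch points. Truncated multi-soliton pulses were analyzed in [13], and spectra of periodized Peregrine breathers in [14].

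In this work we solve the problem left open in [1]. Theorem 1 recovers any multi-breather field from any interval with no truncation error. Theorem 2 treats rogue waves of arbitrary order in the presence of other breathers and radiation. It reduces the window needed for accuracy $\delta$ in the scattering coefficients from order $1/\delta$ to order $\log(1/\delta)$. Theorem 3 shows that the accuracy obtained for the rogue wave parameters is optimal. The results are analytical, and we report no numerical experiments.

## II. Scattering problem for breathers and rogue waves

We fix the time, assume that $A$ is known, and rescale to $A=1$. The ZS system is

$$
\Phi_x=U\Phi,\qquad U=\begin{pmatrix}-i\lambda&\psi\\-\psi^*&i\lambda\end{pmatrix}. \tag{2}
$$

Its transfer matrix from $x'$ to $x$ is denoted by $T(x,x')$ and has determinant one. We use the variables

$$
\lambda=\tfrac12(z-z^{-1}),\qquad \zeta=\sqrt{\lambda^2+1}=\tfrac12(z+z^{-1}),\qquad y=i\zeta. \tag{3}
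$$

A check denotes the change of sheet, $\check F(z)=F(-1/z)$, which keeps $\lambda$ and reverses $y$. Near the branch point we put $z=ie^\kappa$, so that $\lambda=i\cosh\kappa$ and $y=-\sinh\kappa$. Expansions in $y$, and conditions that $|y|$ be small, always refer to a neighborhood of $z=i$.

For $\psi=1$, Eq. (2) has the solution $\mathbf p\,e^{yx}$ with $\mathbf p=(-i/z,1)^T$. Multiplying $\psi$ by $e^{i\Theta}$ multiplies solutions by $E_\Theta=\mathrm{diag}(e^{i\Theta/2},e^{-i\Theta/2})$.

Suppose that $\psi-e^{i\Theta_\pm}$ is integrable at $\pm\infty$. On the set $\Omega=\{z\ne0,\pm i:\ \mathrm{Re}\,y\le0\}$, the Jost solutions are defined by [3]

$$
J^+e^{-yx}\to E_{\Theta_+}\mathbf p\quad(x\to+\infty),\qquad
J^-e^{yx}\to E_{\Theta_-}\check{\mathbf p}\quad(x\to-\infty). \tag{4}
$$

The scattering coefficients are

$$
a=\frac{\det(J^-,J^+)}{2y},\qquad b=\frac{\det(\check J^+,J^-)}{2izy}. \tag{5}
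$$

Here $b$ is defined on the continuous spectrum $\mathrm{Re}\,y=0$. At a simple zero $z_j$ of $a$ we have $J^-=iz_jb_jJ^+$, and the norming constant is $\rho_j=b_j/a'(\lambda_j)$. These quantities agree with those of [1] up to constant phase factors.

## III. Dressing method for breathers and rogue waves

We use the dressing method in its Baker–Akhiezer form, an idea that goes back to [15,16]. The facts stated in this section are proved in Appendices A and B.

Let $\mathcal V_N$ be the real vector space of Laurent polynomial vectors $\varphi=(\varphi_1,\varphi_2)^T$ with

$$
\varphi_2(z)=\sum_{k=-N}^{N}c_kz^k,\qquad \varphi_1(z)=-\frac iz\,\varphi_2(-1/z^*)^*. \tag{6}
$$

A potential $R(x)$ is a *breather field* if Eq. (2) with $\psi=R$ has a nonzero solution $\Phi=\varphi(x,z)e^{yx}$ with $\varphi(x,\cdot)\in\mathcal V_N$. We can always arrange that $c_N\ne0$ and that $\varphi$ has no zeros in $z\ne0$. We then call $N$ the *degree* of $R$. Any field obtained from the background by $N$ dressing steps, at arbitrary and possibly repeated points, is a breather field of degree at most $N$.

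The Wronskian

$$
W=\det(\check\varphi,\varphi)=2yD(\lambda) \tag{7}
$$

is independent of $x$, and $D$ is a real polynomial of degree $2N$. The zeros of $D$ in the upper half-plane are the eigenvalues of the breathers. At a zero $z_j$ of $W$ of multiplicity $m_j$,

$$
\check\Phi=B(z)\Phi+O\big((z-z_j)^{m_j}\big),\qquad B=e^{-2yx}\check\varphi_k/\varphi_k, \tag{8}
$$

where $\varphi_k$ is a component that does not vanish at $z_j$. The first $m_j$ Taylor coefficients of $B$ are independent of $x$, and we call them the *norming jet*. For simple KM and TW eigenvalues, $B(z_j)=iz_j/C_j$, where $C_j$ is the dressing constant of [1]. The zeros of $W$, with their multiplicities and jets, determine $R$ up to a constant phase.

At the branch point, Eq. (8) takes a special form. If $D$ has a zero of order $n$ at $\lambda=i$, there is a unique polynomial $S(y)=\sum_{j=0}^{n-1}s_jy^{2j+1}$ such that

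$$
\varphi\,e^{xy+\kappa/2+S(y)}\quad\text{contains no terms }y,\,y^3,\dots,y^{2n-1}. \tag{9}
$$

The complex numbers $s_j$ are the norming constants of the rogue wave.

**Lemma 1.** *For every $n\ge0$, $s\in\mathbb C^n$ and $x\in\mathbb R$, exactly one $\varphi\in\mathcal V_n$ with $c_n=(i/2)^n$ satisfies (9). It defines a breather field $R_{n,s}$ of degree $n$, with $W=2(-1)^ny^{2n+1}$. Every breather field with $D\propto(\lambda^2+1)^n$ equals some $e^{i\Theta}R_{n,s}$. As $|x|\to\infty$, uniformly for bounded $s$,*

$$
\varphi\to y^n\mathbf p,\qquad R_{n,s}=1+O(x^{-2}),\qquad
\mathrm{Re}\,R_{n,s}=1-\frac{n(n+1)}{2x^2}+O(x^{-3}). \tag{10}
$$

Thus $R_{n,s}$ is the general rogue wave of order $n$.

To include radiation, fix $\gamma,K>0$ and $n_\pm\ge0$. Let $\mathcal F$ be the class of measurable fields with

$$
|\psi(x)-e^{i\Theta_\pm}R_{n_\pm,s^\pm}(x)|\le Ke^{-\gamma|x|}\quad(\pm x>0),\qquad |s_j^\pm|\le K, \tag{11}
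$$

for some $\Theta_\pm$ and $s^\pm$. No smallness is assumed.

The case $n_\pm=0$ contains the KM and TW fields of [1], with arbitrary exponentially localized perturbations. Dressing a field of the form (11) at $\lambda=i$ gives another field of this form, with new orders and constants. The classes therefore contain rogue waves of any order placed on top of those fields, as in [7]. For $\psi\in\mathcal F$, the renormalized Jost solutions

$$
\Psi^\pm=(\pm y)^{n_\pm}J^\pm \tag{12}
$$

extend analytically to a neighborhood of $z=i$.

## IV. Direct scattering transform algorithm

### A. Exact recovery of breather fields

Take any interval $[x_1,x_2]$, of length $\ell$, and an upper bound $N$ for the degree. Choose $N+1$ even and $N+1$ odd positive integers $k$ with $k\pi\ne2\ell$. For each $k$, take as *nodes* the four points $z$ with $\zeta=\pm k\pi/(2\ell)$. This choice gives $e^{2y\ell}=(-1)^k$. Consider the real linear system

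$$
T(x_2,x_1)\,\varphi^{(1)}(z)=e^{y\ell}\varphi^{(2)}(z)\quad\text{at all nodes},\qquad
\varphi^{(1)},\varphi^{(2)}\in\mathcal V_N. \tag{13}
$$

It involves the transfer matrix at $4N+4$ values of $\lambda$. If all $k$ exceed $2\ell/\pi$, these values are real and the matrices are unitary.

**Theorem 1.** *Let $\psi$ be a breather field of degree $n\le N$. The solutions of (13) are exactly the pairs $\varphi^{(r)}=h(z)\varphi(x_r,z)$, $r=1,2$, where*

$$
h(z)=\sum_{|k|\le N-n}h_kz^k,\qquad h(-1/z^*)^*=h(z).
$$

*The solution space thus has real dimension $2(N-n)+1$, which determines $n$. With $N=n$, system (13) gives $\varphi(x_1,\cdot)$ up to a real factor. Equations (7)–(9) then give all eigenvalues, multiplicities and norming jets exactly.*

*Proof.* These pairs solve (13) because $\varphi e^{yx}$ solves (2). Conversely, take any solution and put $w_r=\det(\varphi(x_r),\varphi^{(r)})$. Since $\det T=1$, at every node

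$$
w_1=(-1)^kw_2. \tag{14}
$$

Each $w_r$ contains only the $4N+1$ powers $z^{-2N-1},\dots,z^{2N-1}$. By (14), both $w_1-w_2$ and $w_1+w_2$ have $4N+4$ distinct nonzero roots. Hence $w_1=w_2=0$.

Because $\varphi$ has no zeros, $\varphi^{(r)}=h^{(r)}\varphi(x_r)$ with Laurent polynomials $h^{(r)}$. Equation (6) gives their symmetry, and $c_n\ne0$ gives the bound on their powers. Finally, (13) forces $h^{(1)}=h^{(2)}$ at all nodes, and so identically. ∎

The interval need not contain the breathers, and the field need not be localized. With inexact matrices and $N=n$, one takes the singular vector of the smallest singular value. Since the exact kernel is one-dimensional, the error of this vector is of first order in the matrix errors. The constant depends on the field and the interval.

### B. Rogue waves with breathers and radiation

We now take $\psi\in\mathcal F$ on the window $[-2L,2L]$. We apply (13) on the *collars* $\pm[L,2L]$ to obtain boundary conditions at $x=\pm L$.

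It suffices to describe the right side. The substitution $\psi(x)\to\psi^*(-x)$, $\Phi(x)\to\sigma_1\Phi(-x)$, where $\sigma_1$ swaps the components, preserves (2) and exchanges the sides. It takes $\check{\mathbf p}$ to $iz\mathbf p$ and $R_{n,s}$ to $R_{n,-s}$.

With $\langle x\rangle=\max(1,x)$, define for $v\in\mathbb C^2$

$$
Hv=(f,g)^T=\tfrac12(v_2-v_1,\ v_2+v_1)^T,\qquad
\|v\|_x^2=\langle x\rangle^{2n}\big(|f|^2+\langle x\rangle^2|g|^2\big). \tag{15}
$$

Tildes denote computed quantities. The algorithm has four steps.

1. Compute the mean $\mu$ of $\psi$ over $[L,2L]$. Choose $n\ge0$ so that $n(n+1)$ is closest to $4L^2(1-|\mu|)$. Rotate the field by $e^{-i\arg\mu}$.

2. Take the $4n+4$ nodes near $z=i$ with $y=ik\pi/(2L)$, $0<|k|\le2n+2$. Solve the linear least-squares problem
$$
\sum_{\rm nodes}\big\|\tilde T(2L,L)\varphi^{(1)}-e^{yL}\varphi^{(2)}\big\|_L^2\to\min \tag{16}
$$
over $\varphi^{(1)},\varphi^{(2)}\in\mathcal V_n$, subject to $\mathrm{Re}[(2/i)^nc_n^{(1)}]=1$.

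3. Multiply $\varphi^{(1)}$ by a positive number so that $c_n^{(1)}=e^{-i\tilde\theta/2}(i/2)^n$ with $|\tilde\theta|<\pi$, and set $\tilde\Theta_+=\arg\mu+\tilde\theta$. With $f$ the first component of $H\varphi^{(1)}$, let $\tilde s_j^+$ be the coefficient of $y^{2j+1}$ in
$$
\tfrac12\log(\check f/f)-\kappa/2-Ly. \tag{17}
$$

4. Undo the rotation, and propagate $\varphi^{(1)}e^{yL}$ from $x=L$ to $x=0$. The result is $\tilde\Psi^+(0,z)$.

The two sides are matched at $x=0$ through (5) and (12), as in the forward–backward method [12].

Any one-step scheme may supply the transfer matrices. Divide the window into bins of length at most one, with $0$ and $\pm L$ among the grid points. Let $U_m$ be the exact transfer matrix of bin $m$, in the direction in which it is used. We assume that its approximation $\tilde U_m$ is analytic in $\lambda$ and that

$$
\sum_m\|\tilde U_m-U_m\|\le\delta \tag{18}
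$$

on a fixed compact set containing the spectral points of interest and a neighborhood of $\lambda=i$. We also assume that the integrals of $\psi$ over the collars are known to within $\delta$.

Noise in the field contributes a constant times its $L^1$ norm to $\delta$. For a field with bounded derivatives, a scheme of order $d$ contributes $O(L\,\Delta x^d)$. This covers the schemes of [1,8] and the Magnus scheme of [11].

**Theorem 2.** *There are $L_0,c,C>0$, depending only on $\gamma,K,n_\pm$, with the following property. Let $\psi\in\mathcal F$, $L\ge L_0$, and*

$$
\varepsilon:=\delta+e^{-\gamma L/2}\le c/L.
$$

*Then the algorithm returns the correct orders $n_\pm$, and (16) has a unique solution. With the representatives of $\Theta_\pm$ nearest to the computed phases,*

$$
|\tilde\Theta_\pm-\Theta_\pm|\le C\varepsilon,\qquad
|\tilde s_j^\pm-s_j^\pm|\le C\varepsilon L^{2j+2}, \tag{19}
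$$

$$
|\tilde\Psi^\pm(0,z)-\Psi^\pm(0,z)|\le
\begin{cases}
C_{\mathcal C}\,\varepsilon,& z\text{ in a compact set }\mathcal C\subset\Omega,\\
C\varepsilon L,& |y|\le1/(2L).
\end{cases} \tag{20}
$$

By (5), the coefficients $a$ and $b$ have error $O(\varepsilon)$ on compact subsets of their domains, including the unstable part of the continuous spectrum. Rouché's theorem and Cauchy's estimate give the same order for each simple eigenvalue off the continuous spectrum and for its norming constant, with constants depending on the field. These constants do not grow with $L$, so there is no anomalous amplification of errors. At the branch point, Cauchy's estimate gives the coefficient of $y^k$ in $\Psi^\pm(0,z)$ with error $O(\varepsilon L^{k+1})$.

### C. Optimal accuracy

**Theorem 3.** *Let $0\le j<n_+$. Consider all procedures that estimate $s_j^+$ from a function $\tilde\psi$ with $\|\tilde\psi-\psi\|_{L^1(\mathbb R)}\le\delta$. Let $\mathcal E_j(\delta)$ be the infimum of their worst-case errors over $\psi\in\mathcal F$. There are $c_1,c_2>0$ such that, for small $\delta$,*

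$$
c_1\,\delta\log^{2j+2}(1/\delta)\le\mathcal E_j(\delta)\le c_2\,\delta\log^{2j+2}(1/\delta). \tag{21}
$$

*The algorithm above attains the upper bound with $L=(2/\gamma)\log(1/\delta)$. Moreover, for large $\Lambda$, any procedure that uses only $|x|\le\Lambda$ has worst-case error at least $e^{-\gamma\Lambda}/2$, even with exact data.*

Both the error and the window length are therefore optimal up to constant factors. Theorems 2 and 3 are proved in Appendices C and D.

## V. Analytical example

Take $n=1$ and put $X=x+s_0$. In the representation (B1) of Appendix B we have $\alpha=y+\alpha_0$ and $\beta=\beta_0$. Condition (9) reads $1-\beta_0/2+\alpha_0X=0$ and $\alpha_0=-2\beta_0X^*$. Hence

$$
\beta_0=\frac2{1+4|X|^2},\qquad R_{1,s_0}=1-4\,\frac{1+2i\,\mathrm{Im}X}{1+4|X|^2}. \tag{22}
$$

Up to the background phase, this is the Peregrine breather with its peak at $(x_0,t_0)$, where $s_0=-x_0+i(t-t_0)$. Here $a=1$ and $b=0$ for every $s_0$. The conventional data thus contain neither the place nor the time of the peak. Theorem 1 recovers both from any interval. In the presence of radiation and noise, Theorem 3 recovers $s_0^\pm$ to within $O(\delta\log^2(1/\delta))$.

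For comparison, take $s_0=0$ and impose the background boundary conditions of [1,11] at $\pm L$. This gives $a_{\rm tr}=e^{2yL}\det(T(L,-L)\check{\mathbf p},\mathbf p)/(2y)$. From (B1),

$$
\det(\check\varphi,\mathbf p)=-2(y^2-\alpha_0y+\beta_0),\qquad
\det(\mathbf p,\varphi)=2\beta_0e^{-\kappa}\cosh\kappa .
$$

Substituting these into formula (B5) for $T$, with $\beta_0=2/(1+4L^2)$, yields

$$
a_{\rm tr}=\frac{(y^2+2L\beta_0y+\beta_0)^2-(1+y^2)\beta_0^2e^{4Ly}}{y^4}. \tag{23}
$$

At fixed $z\in\Omega$, this is $1+2/(Ly)+O(L^{-2})$. At $y=Y/L$ it tends to

$$
\frac{(2Y^2+2Y+1)^2-e^{4Y}}{4Y^4},
$$

whereas the exact value is $1$. So even with exact integration, the background conditions converge only at the rate $1/L$ away from the branch point, and they do not converge uniformly near it. For the same field, the algorithm of Sec. IV B with $\delta=0$ is exact for all sufficiently large $L$.

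## VI. Conclusions

We have extended the DST of [1] to all breathers, including rogue waves of arbitrary order. The main ingredient is the linear system (13). Its nodes make $e^{2y\ell}$ alternate in sign, so the classical cross-multiplication argument of rational interpolation applies to a transcendental transfer matrix. For pure breather fields this removes the truncation error. For rogue waves with radiation it gives exponential convergence and the optimal sensitivity to noise.

The error estimates require a known background amplitude and an exponential approach to rogue wave tails, and their constants are not explicit. Uniform estimates for Akhmediev tails, and tests on experimental data, remain to be carried out.

## Appendix

### A. Structure of breather fields

Let $\mathbb H$ be the set of matrices $\begin{pmatrix}u&v\\-v^*&u^*\end{pmatrix}$. The relation between the components in (6) is equivalent to

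$$
\check\varphi(z)=iz\,\big(\varphi_2(z^*)^*,\,-\varphi_1(z^*)^*\big)^T. \tag{A1}
$$

This symmetry is preserved under multiplication by $\lambda$, by $y$, and by matrices in $\mathbb H$. Up to a scalar factor, a dressing step at $\lambda_j$ multiplies solutions by $\lambda-q(x)$, where $q\in\mathbb H$ has eigenvalues $\lambda_j,\lambda_j^*$ [1]. It therefore maps $\mathcal V_{N-1}$ into $\mathcal V_N$ and multiplies $W$ by $(\lambda-\lambda_j)(\lambda-\lambda_j^*)$.

*Reduction.* For $\Phi=\varphi e^{yx}$, Eq. (2) reads

$$
\partial_x\varphi_1=-iz\varphi_1+R\varphi_2,\qquad
\partial_x\varphi_2=-R^*\varphi_1-(i/z)\varphi_2. \tag{A2}
$$

The coefficients of $z^N$ show that $c_N$ is constant and that

$$
Rc_N=(-1)^Nc_{-N}^*. \tag{A3}
$$

If $c_N=0$, it follows that $\varphi\in\mathcal V_{N-1}$.

Suppose that $\varphi$ vanishes at $z_0\ne0$. It then does so for all $x$, and by (A1) it also vanishes at $-1/z_0^*\ne z_0$. Some nonzero real combination $h$ of $1,\lambda,y$ vanishes at $z_0$, and its zeros are exactly these two points. Then $\varphi/h$ lies in $\mathcal V_{N-1}$ and solves (A2). Repeating these two reductions gives $c_N\neq0$ and removes all zeros.

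*Wronskian.* For any $\varphi\in\mathcal V_N$, the function $W$ is a Laurent polynomial with $\check W=-W$. Hence $W=2yD(\lambda)$ with $D$ a polynomial. By (A1), $D=z|\varphi|^2/(2\zeta)$ for real $z$. Thus $D$ is real, has degree at most $2N$, and vanishes identically only if $\varphi=0$. Its coefficient of $\lambda^{2N}$ is $4^N|c_N|^2$.

Relation (8) holds at one value of $x$ by (7), and the linear equation (2) carries it to all $x$. At $z=i$ we have $B(i)=1$ and $B\check B=1+O(y^{2n+1})$. So $\log B$ is odd in $y$ modulo $y^{2n+1}$. Writing $\log B=\kappa+2S$ gives (9).

*Completeness.* Let $\varphi$ and $\chi$ have the same zeros of $W$, with the same multiplicities and jets. Put $M=(\check\chi,\chi)(\check\varphi,\varphi)^{-1}$. Near $z_j$, in both factors, subtract $e^{2yx}B$ times the second column from the first and divide the result by $(z-z_j)^{m_j}$. This leaves $M$ unchanged and makes both factors analytic and invertible. So $M$ has no poles.

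Also $\check M=M$, and by (6) $M$ tends to a diagonal matrix in $\mathbb H$ as $z\to\infty$. By Liouville's theorem $M$ equals this matrix, which is independent of $x$. The two fields therefore differ by a constant phase.

### B. Rogue waves and their Jost solutions

*Existence and uniqueness in Lemma 1.* Condition (9) is a system of $4n$ real linear equations for $c_{-n},\dots,c_{n-1}$. It implies $W=O(y^{2n+1})$, so $(\lambda^2+1)^n$ divides $D$. A solution with $c_n=0$ has $\deg D<2n$, so $D=0$ and $\varphi=0$. The system is therefore uniquely solvable, smoothly in $x$ and $s$, and $D=(\lambda^2+1)^n$.

Define $R$ by (A3). The vector $\varphi_x+y\varphi-U\varphi$ lies in $\mathcal V_n$ and has $c_n=0$. It satisfies (9) because $U$ is even in $y$. Hence it vanishes, and $\varphi e^{yx}$ solves (2).

Uniqueness also gives the converse statement of the lemma, since a rotation $E_\Theta$ and a real factor normalize $c_n$. It gives the reflection rule of Sec. IV B as well, because $(-1)^n(iz)^{-1}\sigma_1\check\varphi(-x,z)$ satisfies the same conditions with $-s$.

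*Asymptotics.* Every element of $\mathcal V_n$ has a unique representation $\sum_{k=0}^nq_ky^k\mathbf p$ with $q_k\in\mathbb H$ and $q_n$ diagonal. The matrix $Hq_kH^{-1}\in\mathbb H$ has first row

$$
\alpha_k=\mathrm{Re}\,q_k^{11}-i\,\mathrm{Im}\,q_k^{12},\qquad
\beta_k=-\mathrm{Re}\,q_k^{12}-i\,\mathrm{Im}\,q_k^{11}.
$$

Put $\alpha=\sum\alpha_ky^k$ and $\beta=\sum\beta_ky^k$, and let a bar conjugate the coefficients of a polynomial. Then

$$
H\varphi=\omega\,(\alpha+\tau\beta,\ \tau\bar\alpha-\bar\beta)^T,\qquad
\omega=e^{-\kappa/2}\cosh\tfrac\kappa2,\quad \tau=\tanh\tfrac\kappa2=-\tfrac y2+O(y^3). \tag{B1}
$$

For a length $\Lambda$, put $Y=\Lambda y$, $\mathcal A(Y)=\Lambda^n\alpha$ and $\mathcal B(Y)=\Lambda^{n+1}\beta$. We call the coefficients of $\mathcal A$ and $\mathcal B$ the *scaled coefficients*. As $|\Lambda|\to\infty$ with these fixed,

$$
(\Lambda^nf,\Lambda^{n+1}g)=\omega\,(\mathcal A+\tau\mathcal B/\Lambda,\ \Lambda\tau\bar{\mathcal A}-\bar{\mathcal B})
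\ \longrightarrow\ (\mathcal A,\ -\tfrac12Y\bar{\mathcal A}-\bar{\mathcal B}). \tag{B2}
$$

For the rogue wave, $q_n=I$, so $\mathcal A$ is monic and $\deg\mathcal B<n$. Take $\Lambda=x$. Then (9) is a linear system for the scaled coefficients, depending real-analytically on $\xi=1/x$ and $u_j=s_j\xi^{2j+1}$. At $\xi=0$, $u=0$ it requires that $\mathcal Ae^Y$ and $(Y\bar{\mathcal A}/2+\bar{\mathcal B})e^Y$ have no odd terms below $Y^{2n+1}$.

This limiting system is invertible. Indeed, if $\deg Q<n$, then $Q(Y)e^Y-Q(-Y)e^{-Y}$ is annihilated by $(\partial_Y^2-1)^n$. It cannot have a zero of order $2n$ unless $Q=0$. Apply this first to $\mathcal A$ and then to $\bar{\mathcal B}$ in the homogeneous system.

The limiting solution is $\mathcal A=P$, the classical Padé polynomial

$$
P(Y)=\sum_{k=0}^n\frac{(-1)^k(n+k)!}{2^kk!\,(n-k)!}\,Y^{n-k},
$$

which satisfies $P(Y)e^{2Y}-P(-Y)=O(Y^{2n+1})$ [17]. Applying $Y\partial_Y-n$ to $Pe^Y$ shows that $\mathcal B=(YP'-nP)/2$.

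The scaled coefficients are therefore analytic near $(\xi,u)=0$ and differ from these limits by $O(\xi)$. Equation (A3) gives

$$
R=1+2q_{n-1}^{12}=1-2\xi^2\,\mathrm{Re}\,\mathcal B_{n-1}-2i\xi\,\mathrm{Im}\,\mathcal A_{n-1}. \tag{B3}
$$

Since $P$ is real and $\mathcal B_{n-1}=n(n+1)/4+O(\xi)$, we obtain (10). Since $P(0)\ne0$, the vector $\varphi$ does not vanish at $z=i$, and by (A1) it does not vanish at $z=-i$. These are the only zeros of $W$, so $\varphi$ has no zeros. This proves Lemma 1.

For real $s$ the system is real, so $R=1-2\xi^2\mathcal B_{n-1}(\xi,u)$. Hence, for bounded real $s$ and $x\ge0$,

$$
|\partial R_{n,s}/\partial s_j|\le C(1+x)^{-2j-3}. \tag{B4}
$$

*Transfer matrix.* Expanding $v$ in the basis $\check\Phi,\Phi$ gives

$$
T_R(x,x')v=\frac{\det(v,\Phi(x'))\,\check\Phi(x)+\det(\check\Phi(x'),v)\,\Phi(x)}{W}. \tag{B5}
$$

Let $0\le x\le x'$ and $|y|=1/(2\langle x'\rangle)$. By (B2), $\|\Phi(x)\|_x$ and $\|\check\Phi(x)\|_x$ are bounded. Both determinants are $O(\langle x'\rangle^{-2n-1}\|v\|_{x'})$, and $|W|=2|y|^{2n+1}$. The maximum principle in $y$ then gives

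$$
\|T_R(x,x')v\|_x\le C\|v\|_{x'},\qquad |y|\le1/(2\langle x'\rangle). \tag{B6}
$$

Using (B5) directly for larger $|y|$, we also obtain

$$
\|T_R(x,x')\|\le C\langle x'\rangle^{2n+1}e^{|y|(x'-x)},\qquad |y|\le\tfrac12. \tag{B7}
$$

*Jost solutions.* Let $\psi\in\mathcal F$, rotated so that $\Theta_+=0$, and put $R=R_{n_+,s^+}$. The function $V=\Psi^+e^{-yx}$ solves

$$
V(x)=\varphi(x)-\int_x^\infty e^{y(x'-x)}T_R(x,x')\,(U_\psi-U_R)(x')\,V(x')\,dx'. \tag{B8}
$$

For $|y|\le\min(1/2,\gamma/4)$, the kernel is bounded by $C\langle x'\rangle^{2n+1}e^{-\gamma(x+x')/2}$. The Volterra series converges uniformly, so $\Psi^+$ is analytic near $z=i$, and

$$
V(x)-\varphi(x)=O(\langle x\rangle^{2n+1}e^{-\gamma x}). \tag{B9}
$$

*Dressing at the branch point.* At $\lambda=i$, both $T_R(0,x)$ and its inverse grow at most polynomially. Let $v$ be a nonzero solution of (2) for $\psi$ at this point. Then $T_R(0,x)v(x)$ solves a linear equation with exponentially decaying coefficients, so it converges exponentially to some $v_\infty\ne0$. The direction of $v(x)$ is thus exponentially close to that of $T_R(x,0)v_\infty$.

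The dressing formula depends smoothly on this direction alone. So the dressed $\psi$ is exponentially close to a dressed $R$. The polynomial $D$ of the latter is a power of $\lambda^2+1$, and by Lemma 1 it is a rogue wave.

### C. Proof of Theorem 2

We use the following product estimate. Suppose that all products of consecutive factors in a matrix product have norm at most $C\ge1$. If the factors are perturbed by matrices whose norms sum to $\eta$, each such product changes by at most

$$
C(e^{C\eta}-1). \tag{C1}
$$

This follows by expanding in the perturbations. The norm may depend on the grid point.

*1. Order and phase.* By (10) and (11),

$$
4L^2(1-|\mu|)=n_+(n_++1)+O(L^{-1}+\varepsilon L),\qquad
\theta:=\Theta_+-\arg\mu=O(L^{-2}).
$$

So $n=n_+$ when $L_0$ is large and $c$ is small. After the rotation, the reference field is $R=e^{i\theta}R_{n,s^+}$. The matrices $E_\theta^{\pm1}$ are uniformly bounded in the norms $\|\cdot\|_x$ for $x\le2L$.

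*2. Transfer matrix of the collar.* In the variables (15), the ZS system for $R$ is

$$
f_x=-i(\mathrm{Im}R)f-(\mathrm{Re}R+\cosh\kappa)g,\qquad
g_x=(\mathrm{Re}R-\cosh\kappa)f+i(\mathrm{Im}R)g.
$$

On the collar and at the nodes, $R-1$ and $\cosh\kappa-1$ are $O(L^{-2})$. The system for $(f,Lg)$ thus has coefficients $O(1/L)$, and all its transfer matrices within the collar are bounded. Passing from the Euclidean norm to $\|\cdot\|_L$ enlarges a matrix norm by at most the factor $L$. By (11), (18) and (C1),

$$
\|\tilde T(2L,L)-T_R(2L,L)\|_L\le C\varepsilon L. \tag{C2}
$$

*3. Uniform conditioning.* Represent a pair $(\varphi^{(1)},\varphi^{(2)})$ by its vector $\mathbf c$ of scaled coefficients, with $\Lambda=L$. Let $\mathcal M\mathbf c$ be the vector of weighted residuals in (16), computed with $T_R$. The constraint in (16) is $\alpha_n^{(1)}=1$.

The exact pair $E_\theta\varphi(rL)/\cos(\theta/2)$, $r=1,2$, satisfies this constraint. Its coefficient vector $\mathbf c_*$ is bounded, and $\mathcal M\mathbf c_*=0$. We claim that there is $c_0>0$ such that, for all large $L$ and all admissible $s^+$ and $\theta$,

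$$
|\mathcal M\mathbf d|\ge c_0|\mathbf d|\qquad\text{for all }\mathbf d\text{ with }\alpha_n^{(1)}=0. \tag{C3}
$$

Suppose not. Then there are $L\to\infty$ and unit vectors $\mathbf d$ of this kind with $\mathcal M\mathbf d\to0$. Pass to a subsequence along which $\mathbf d$ and the scaled transfer matrices converge.

By (B2), the limit of $\mathbf d$ defines polynomial vectors $\Delta_1(Y),\Delta_2(Y)$, not both zero. Their first components have degree at most $n$, and their second components have degree at most $n+1$. The first component of $\Delta_1$ has degree less than $n$.

The exact pair converges in the same way to vectors $Z_r(Y)$ with first components $r^{-n}P(rY)$. Scaling $W$ gives $\det(Z_r(-Y),Z_r(Y))=\pm Y^{2n+1}$. Together with $P(0)\ne0$, this shows that $Z_r$ has no zeros.

At $Y_k=ik\pi/2$, the limiting matrices $T_k$ have determinant one and satisfy

$$
T_kZ_1=e^{Y_k}Z_2,\qquad T_k\Delta_1=e^{Y_k}\Delta_2 .
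$$

So the polynomials $w_r=\det(Z_r,\Delta_r)$ obey (14). Their degrees are at most $2n+1$, and there are $2n+2$ nodes of each parity. Hence $w_1=w_2=0$.

It follows that $\Delta_1$ is a polynomial multiple of $Z_1$. Comparing the degrees of the first components gives $\Delta_1=0$. Then $\Delta_2$ vanishes at all $4n+4$ nodes, so $\Delta_2=0$. This contradiction proves (C3).

*4. Parameters.* Let $\tilde{\mathcal M}$ be the computed residual map. By (C2), $\|\tilde{\mathcal M}-\mathcal M\|\le C\varepsilon L$. For small $c$, (C3) holds for $\tilde{\mathcal M}$ with constant $c_0/2$, so the minimizer $\tilde{\mathbf c}$ is unique. Since $|\tilde{\mathcal M}\tilde{\mathbf c}|\le|\tilde{\mathcal M}\mathbf c_*|\le C\varepsilon L$, we get

$$
|\tilde{\mathbf c}-\mathbf c_*|\le C\varepsilon L. \tag{C4}
$$

Now undo the scaling in $\varphi^{(1)}$. The coefficient $\alpha_n$ is exact. The other $\alpha_k$ have errors $O(\varepsilon L^{k+1-n})$, and the $\beta_k$ have errors $O(\varepsilon L^{k-n})$. All of these are $O(\varepsilon)$. The exact value of $\beta_n$ is $-\tan(\theta/2)$, so $\tilde\theta$ and the normalizing factor in step 3 of the algorithm also have errors $O(\varepsilon)$.

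For the exact vector, (9) shows that (17) equals $S+O(y^{2n+1})$. Also, $L^nf=P(Y)+O(1/L)$ is bounded away from zero on a fixed small disk about $Y=0$. By (C4), expression (17) has error $O(\varepsilon L)$ on this disk. Cauchy's estimate for the coefficient of $y^{2j+1}$ completes the proof of (19).

*5. Propagation away from the branch point.* Let $z\in\mathcal C$ and $0\le x\le x'$. For the background, $e^{y(x'-x)}T(x,x')$ has eigenvalues $1$ and $e^{2y(x'-x)}$ and uniformly independent eigenvectors, so it is bounded. Both $R$ and $\psi$ differ from the background by functions of bounded $L^1(0,\infty)$ norm. By Gronwall's inequality, the same bound holds for them.

Equation (B8) now gives $V(L)-\varphi(L)=O(e^{-\gamma L})$. By part 4, the computed value of $V(L)$ has error $O(\varepsilon)$. Estimate (C1) with $\eta=O(\delta)$ gives the first line of (20).

*6. Propagation near the branch point.* Let $|y|\le1/(2L)$. By (B2), (B9) and (C4), the starting vector has error $O(\varepsilon L)$ in $\|\cdot\|_L$, and $\|\Psi^+(L)\|_L\le C$. Use the norm $\|\cdot\|_x$ at each grid point $x\in[0,L]$. In these norms, a perturbation of a one-step matrix near $x$ is enlarged by at most $C\langle x\rangle$.

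The backward transfer matrices of $R$ are bounded by (B6). Those of $\psi$ are bounded by (C1), since $\int_0^\infty\langle x\rangle|\psi-R|\,dx\le C$. Applying (C1) again with $\eta=O(\delta L)$ gives the second line of (20). ∎

### D. Proof of Theorem 3

For the upper bound, use the one-step transfer matrices of $\tilde\psi$. They satisfy (18) with $C\delta$ in place of $\delta$. With $L=(2/\gamma)\log(1/\delta)$ we have $\varepsilon=O(\delta)$, and (19) applies.

For the lower bounds, let $R=R_{n_+,0}$. Let $R'$ be the rogue wave of the same order with $s_j=\eta$ and all other parameters zero, where $0<\eta\le\min(1,K)$. By (B4),

$$
|R'-R|\le C\eta(1+x)^{-2j-3}\qquad(x\ge0).
$$

Define two fields, both equal to $R_{n_-,0}$ for $x<0$. Let $\psi=R$ for $x\ge0$. Let $\psi'=R$ on $[0,\Lambda]$ and $\psi'=R'$ for $x>\Lambda$. Their parameters $s_j^+$ differ by $\eta$, and

$$
\|\psi-\psi'\|_{L^1}\le C\eta\Lambda^{-2j-2}. \tag{D1}
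$$

Clearly $\psi\in\mathcal F$. The function $(1+x)^{-2j-3}e^{\gamma x}$ is convex, so its maximum on $[0,\Lambda]$ is at an endpoint. Hence $\psi'\in\mathcal F$ provided that

$$
C\eta\max\big(1,\ \Lambda^{-2j-3}e^{\gamma\Lambda}\big)\le K. \tag{D2}
$$

First take $\Lambda=\gamma^{-1}\log(1/\delta)$ and $\eta=C^{-1}\delta\Lambda^{2j+2}$. The left side of (D2) is $\max(\delta\Lambda^{2j+2},1/\Lambda)$, which tends to zero with $\delta$. By (D1), the data $\tilde\psi=\psi$ are admissible for both fields. Any procedure therefore errs by at least $\eta/2$ on one of them, which proves (21).

Finally, take any large $\Lambda$ and $\eta=e^{-\gamma\Lambda}$. Then (D2) holds, and the two fields coincide on $|x|\le\Lambda$. This proves the last assertion. ∎

## References

[1] I. Mullyadzhanov, A. Gudko, R. Mullyadzhanov, and A. Gelash, *Numerical direct scattering transform for breathers*, arXiv:2308.04568.

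[2] V. E. Zakharov and A. B. Shabat, Sov. Phys. JETP **34**, 62 (1972).

[3] G. Biondini and G. Kovačič, J. Math. Phys. **55**, 031506 (2014).

[4] D. H. Peregrine, J. Austral. Math. Soc. B **25**, 16 (1983).

[5] N. Akhmediev, A. Ankiewicz, and J. M. Soto-Crespo, Phys. Rev. E **80**, 026601 (2009).

[6] B. Guo, L. Ling, and Q. P. Liu, Phys. Rev. E **85**, 026607 (2012).

[7] D. Bilman and P. D. Miller, *A robust inverse scattering transform for the focusing nonlinear Schrödinger equation*, Comm. Pure Appl. Math. **72**, 1722 (2019).

[8] G. Boffetta and A. R. Osborne, J. Comput. Phys. **102**, 252 (1992).

[9] A. Gelash and R. Mullyadzhanov, Phys. Rev. E **101**, 052206 (2020).

[10] I. Mullyadzhanov, S. Dremov, and A. Gelash, *Numerical direct scattering transform for dark solitons*, arXiv:2608.26054.

[11] L. Liu and L. Wang, *Numerical computation of the scattering data for the Zakharov–Shabat problem with general step-like data*, arXiv:2612.33077.

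[12] V. Aref, *Control and detection of discrete spectral amplitudes in nonlinear Fourier spectrum*, arXiv:1605.06328.

[13] V. Aref, *Nonlinear Fourier transform of truncated multi-soliton pulses*, arXiv:1812.02048.

[14] S. Randoux et al., *Nonlinear spectral analysis of Peregrine solitons observed in optics and in hydrodynamic experiments*, arXiv:1806.10785.

[15] I. M. Krichever, Russian Math. Surveys **32**(6), 185 (1977).

[16] A. R. Its, A. V. Rybin, and M. A. Sall', Theor. Math. Phys. **74**, 20 (1988).

[17] G. A. Baker and P. Graves-Morris, *Padé Approximants*, 2nd ed. (Cambridge University Press, 1996).
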